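\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An exact scaling law for structure factors in the integral equation theory of polydisperse colloidal fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Structure factors of polydisperse fluids are usually estimated from a reference system with one or a few components. We show that this reduction can be made exact for a large class of colloidal potentials. Hard spheres are given a tail of arbitrary shape and strength, which depends on the gap between their surfaces and whose range does not exceed the smallest diameter. In the Percus-Yevick theory, $rg_{\alpha\beta}(r)$ at fixed gap then turns out to be linear in each of the two diameters. The nonlinear problem for any size distribution is identical to that of one binary mixture with the same first three moments. A closed formula gives the measurable structure factor at all wavevectors, and extends Vrij's hard sphere expression to this whole class. The condition on the range is sharp. For Baxter's sticky spheres with size-independent adhesion, the polydisperse Percus-Yevick equations are solved in radicals. For size-dependent tails and for the Lennard-Jones potential, the error with an $n$-component reference is proved to decrease exponentially with $n$ at nondegenerate states, uniformly in the wavevector. With hard cores, the direct use of an effective mixture cannot converge faster than a power of $n$.
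\end{abstract}

\maketitle

\section{Introduction}

The particles of a real colloidal suspension are never all of the same size, and the spread of diameters leaves a strong mark on small angle scattering. A theory of the scattered intensity must therefore deal with a mixture of very many, or infinitely many, components. An integral equation (IE) for $p$ components couples $p(p+1)/2$ unknown functions nonlinearly, and is impractical for large $p$ unless it has some special structure.

Such a structure is known in a few cases. The Percus-Yevick (PY) solution for hard spheres (HS)~\cite{Lebowitz} leads to a closed formula for the intensity, valid for any size distribution~\cite{Vrij,BlumStell}. The mean spherical approximation (MSA) does the same for charged spheres, for factorizable Yukawa tails and for the sticky limit of the latter~\cite{BlumHoye,GG2000,Review}. These results rest on the particular form of the tail. For PY fluids with attractions, even Baxter's sticky spheres~\cite{Baxter68} lead to $p(p+1)/2$ coupled quadratic equations~\cite{Perram}. These have been treated numerically for small $p$~\cite{Robertus}, or perturbatively for narrow distributions~\cite{Fantoni}.

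Other potentials are handled by approximations. The decoupling~\cite{Kotlarchyk} and local monodisperse~\cite{Pedersen} recipes use pure fluid data. Gazzillo {\it et al.}~\cite{SA} improved on both with their {\it scaling approximation} (SA), in which every radial distribution function (RDF) is one pure fluid function of $r/\sigma_{\alpha\beta}$. As they point out, the SA makes all contact values equal and fails at small wavevectors. More accurate, and systematically improvable, are the {\it effective mixture} of D'Aguanno and Klein~\cite{DAguanno}, which matches moments of the distribution with a few components, and Lado's expansion in orthogonal polynomials~\cite{Lado}. One may also expand in the width of the distribution~\cite{Evans}. Recently Santos {\it et al.}~\cite{Santos} proposed a rational function approximation for mixtures with narrow square wells, which requires $p^2$ transcendental equations. To our knowledge, none of these methods has been shown to reproduce the solution of a polydisperse IE with a finite calculation.

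The main aim of this paper is to replace the SA by an {\it exact scaling law}. Here ``exact'' means exact within the closure, as for Vrij's formula. Let the potential be a hard core plus any function of the gap $x=r-\sigma_{\alpha\beta}$, with a range not larger than the smallest diameter. We prove that the PY solution obeys
\begin{equation}
r\,g_{\alpha\beta}(r)=G_0(x)+\sigma_{\alpha\beta}\,G_1(x)+\sigma_\alpha\sigma_\beta\,G_2(x),\qquad x>0,
\label{law}
\end{equation}
and that all structure factors follow in closed form from the equations of {\it one binary mixture}. No expansion in density, well depth or polydispersity is involved. For bare HS, Eq.~(\ref{law}) is contained in Lebowitz's solution~\cite{Lebowitz}, and the special role of the first three moments is familiar~\cite{Bartlett}. What is new is that both properties survive the addition of a tail of arbitrary shape, for which even the pure fluid has no known analytical solution.

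A second aim is to control the error when the law does not hold. For size-dependent tails, and for the Lennard-Jones (LJ) model of Ref.~\onlinecite{SA}, we obtain exponential convergence in the number of reference components, but not an exact reduction. All results are analytical, and no numerical calculation is reported.

\section{Integral equation theory}

\subsection{Basic equations}

The diameters lie in an interval $I=[\sigma_-,\sigma_+]$, with $0<\sigma_-<\sigma_+$. They follow an arbitrary probability distribution $\mu$, discrete or continuous. Angular brackets denote averages over $\mu$, $\rho$ is the total number density, and $\sum_\kappa\rho_\kappa Y_\kappa$ always stands for $\rho\langle Y\rangle$. We put
\[
R_\alpha=\sigma_\alpha/2,\quad \sigma_{\alpha\beta}=R_\alpha+R_\beta,\quad \lambda_{\alpha\beta}=R_\alpha-R_\beta,\quad m_l=\rho\langle\sigma^l\rangle,\quad \eta=\pi m_3/6 .
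\]
Pair quantities, or {\it kernels}, are defined on all of $I\times I$. A diameter outside the support of $\mu$ describes a species at infinite dilution. Kernels are multiplied and transposed according to
\begin{equation}
(X\circ Y)_{\alpha\beta}=2\pi\sum_\kappa\rho_\kappa X_{\alpha\kappa}Y_{\kappa\beta},\qquad X^T_{\alpha\beta}=X_{\beta\alpha}.
\end{equation}
The Ornstein-Zernike (OZ) equations for $h=g-1$ and the direct correlation function $c$ are
\begin{equation}
\gamma_{\alpha\beta}(r)\equiv h_{\alpha\beta}(r)-c_{\alpha\beta}(r)=\sum_\kappa\rho_\kappa\int d{\bf r}'\,c_{\alpha\kappa}(r')\,h_{\kappa\beta}(|{\bf r}-{\bf r}'|).
\label{oz}
\end{equation}
We look for real symmetric kernels $h$ and $c$, continuous in the diameters for the norm $\int_0^\infty(r+r^2)|h|\,dr$.

Until Sec.~V the potential is
\begin{equation}
u_{\alpha\beta}(\sigma_{\alpha\beta}+x)=
\begin{cases}
+\infty, & x<0,\\
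\phi(x)+v_{\alpha\beta}(x), & 0<x<\Delta,\\
0, & x>\Delta,
\end{cases}
\qquad\text{with}\quad \Delta\le\sigma_- .
\label{pot}
\end{equation}
The function $\phi$ is bounded below and otherwise arbitrary. It may be a square well or shoulder, or a Morse or LJ function of the gap cut off at $\Delta$. The optional term $v$ is bounded, symmetric and continuous in the diameters. The same condition on the range is imposed in Ref.~\onlinecite{Santos}.

The closure is $g=0$ for $x<0$, $c=0$ for $x>\Delta$, and
\begin{equation}
g_{\alpha\beta}=e^{-\phi/k_BT}\left[1+\gamma_{\alpha\beta}-v_{\alpha\beta}/k_BT\right],\qquad 0<x<\Delta .
\label{closure}
\end{equation}
For $v=0$ this is the PY closure, our main case. For $\phi=0$ it is the MSA, and in general it is the soft MSA~\cite{Madden}.

At low density the iteration of Eqs.~(\ref{oz}) and (\ref{closure}) is a contraction, and yields a solution analytic in $\rho$ and $T$. We call {\it physical} any solution reached from this one by analytic continuation along a path in the $(\rho,T)$ plane. By the implicit function theorem, this includes every solution, however dense, which can be followed from the dilute gas while the linearized equations remain invertible. An identity between analytic functions of the state which holds at low density holds along the whole path. We refer to this fact as the {\it continuation principle}.

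\subsection{Structure factors}

The partial structure factors define a self-adjoint operator on $L^2(\mu)$,
\[
[{\sf S}(q)y]_\alpha=y_\alpha+\sum_\kappa\rho_\kappa\widetilde h_{\alpha\kappa}(q)\,y_\kappa ,
\]
where the tilde denotes the three-dimensional Fourier transform. For real form factors $F_\alpha(q)$ the measurable structure factor is
\begin{equation}
S_M(q)=\langle w\,{\sf S}(q)w\rangle,\qquad w_\alpha=F_\alpha(q)/\langle F^2(q)\rangle^{1/2}.
\label{sm}
\end{equation}
The choice $w=1$ gives the number-number structure factor $S_{NN}(q)$.

By Eq.~(\ref{oz}), ${\sf S}(q)$ has the inverse $1-\rho\widetilde c(q)$, which is bounded uniformly in $q$. Its spectrum starts from 1 at $\rho=0$ and cannot cross zero. Hence, for a physical solution, ${\sf S}(q)$ is positive definite, uniformly in $q$.

\subsection{Baxter factorization in the polydisperse limit}

We need Baxter's equations~\cite{Baxter70} for an arbitrary $\mu$. Since his derivation concerns finite mixtures, we give the Wiener-Hopf argument in a form which does not depend on $p$. Define
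\[
H(z)=\int_{|z|}^\infty rh(r)\,dr,\qquad J(z)=\int_{|z|}^\infty rc(r)\,dr ,
\]
together with the product $(X\star Y)(r)=\int X(t)\circ Y(r-t)\,dt$ and the adjoint $X^\dagger(r)=X^T(-r)$. A hat denotes the transform $\int e^{iqr}(\cdots)\,dr$. Since $\widetilde h=2\pi\widehat H$ and $\widetilde c=2\pi\widehat J$, Eq.~(\ref{oz}) reads $(1+H)\star(1-J)=1$.

Let $Q_{\alpha\beta}(r)$ vanish for $r<\lambda_{\alpha\beta}$ and satisfy
\begin{equation}
Q_{\alpha\beta}(r)+(Q\star H)_{\alpha\beta}(r)=H_{\alpha\beta}(r),\qquad r>\lambda_{\alpha\beta}.
\label{wh}
\end{equation}
For fixed $\alpha$, the left hand side is the convolution with symbol ${\sf S}(q)$, restricted to a subspace of $L^2(d\mu\,dr)$. It is positive definite, so Eq.~(\ref{wh}) has a unique solution, analytic in the state. The equation itself then defines $Q_{\alpha\beta}(r)$ for every $\beta$, as a bounded function, continuous for $r>\lambda_{\alpha\beta}$.

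Equation~(\ref{wh}) says that $(1-Q)\star(1+H)=1+N$, where $N_{\alpha\beta}(r)=0$ for $r>\lambda_{\alpha\beta}$. Therefore $1-Q=(1+N)\star(1-J)$. Since $\lambda_{\alpha\kappa}+\sigma_{\kappa\beta}=\sigma_{\alpha\beta}$, this gives
\begin{equation}
Q_{\alpha\beta}(r)=0\quad\text{for}\quad r\ge\sigma_{\alpha\beta}+\Delta .
\label{supp}
\end{equation}
Next consider
\[
(1-Q)\star(1+H)\star(1-Q^\dagger)-1=(1+N)\star(1-Q^\dagger)-1 .
\]
The right hand side vanishes for $r>\lambda_{\alpha\beta}$. The left hand side is self-adjoint, so it also vanishes for $r<\lambda_{\alpha\beta}$. Thus ${\sf Q}(q)\equiv1-\widehat Q(q)\circ$ has a right inverse, which is two-sided by the Fredholm alternative. It follows that
\begin{equation}
1-J=(1-Q^\dagger)\star(1-Q),\qquad {\sf S}^{-1}={\sf Q}^\dagger{\sf Q}.
\label{fact}
\end{equation}
Differentiating Eqs.~(\ref{wh}) and (\ref{fact}) for $r>\lambda_{\alpha\beta}$, we get Baxter's equations
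\begin{align}
rh(|r|)&=-Q'(r)+\int Q(t)\circ h(|r-t|)\,(r-t)\,dt, \label{bh}\\
rc(|r|)&=-Q'(r)+\int Q^T(t)\circ Q'(r+t)\,dt. \label{bc}
\end{align}

\subsection{Reference mixtures}

Suppose that $\mu$ contains at least $n$ distinct diameters. As in Refs.~\onlinecite{DAguanno} and \onlinecite{Lado}, the {\it $n$-component reference} has the same $\rho$, $T$ and potential as the polydisperse fluid. Its diameters $\bar\sigma_1<\dots<\bar\sigma_n$ and molar fractions $\omega_\nu$ are the nodes and weights of the Gauss rule for $\mu$. The nodes lie in $I$, the weights are positive, and~\cite{Szego}
\begin{equation}
\sum_{\nu=1}^n\omega_\nu P(\bar\sigma_\nu)=\langle P\rangle\quad\text{for every polynomial $P$ of degree}\le2n-1 .
\label{gauss}
\end{equation}
For $n=2$ this is the binary mixture with the same $m_0,\dots,m_3$. The indices $\nu,\nu'$ are reserved for reference components. We denote by $L_\nu(\sigma)$ the polynomial of degree $n-1$ with $L_\nu(\bar\sigma_{\nu'})=\delta_{\nu\nu'}$.

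\section{Corresponding states and exact scaling law}

\subsection{Gap equations}

Instead of dividing $r$ by $\sigma_{\alpha\beta}$, we measure it from the two points $\lambda_{\alpha\beta}$ and $\sigma_{\alpha\beta}$. At $r=\sigma_{\alpha\beta}+x$, $x>0$, put
\[
G_{\alpha\beta}(x)=rg_{\alpha\beta}(r),\qquad C_{\alpha\beta}(x)=rc_{\alpha\beta}(r),\qquad V_{\alpha\beta}(x)=Q_{\alpha\beta}(r),
\]
with $G(x)=0$ for $x<0$. Inside the core put
\[
U_{\alpha\beta}(x)=Q_{\alpha\beta}(\lambda_{\alpha\beta}+x),\qquad 0<x<\sigma_\beta .
\]
Continuity of $Q$ gives $U_{\alpha\beta}(\sigma_\beta)=V_{\alpha\beta}(0)$ and $V(\Delta)=0$. We also need
\begin{equation}
a_\alpha=1-2\pi\sum_\kappa\rho_\kappa\int Q_{\alpha\kappa}(t)\,dt,\qquad
b_\alpha=R_\alpha+2\pi\sum_\kappa\rho_\kappa\int(t-R_\alpha)\,Q_{\alpha\kappa}(t)\,dt .
\label{ab}
\end{equation}

For every real $z$ one has $zh_{\kappa\beta}(|z|)=G_{\kappa\beta}(z-\sigma_{\kappa\beta})-G_{\kappa\beta}(-z-\sigma_{\kappa\beta})-z$. Equation~(\ref{bh}) therefore becomes
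\begin{align}
G_{\alpha\beta}(r-\sigma_{\alpha\beta})={}&-Q'_{\alpha\beta}(r)+b_\alpha+a_\alpha(r-R_\alpha)\nonumber\\
&+2\pi\sum_\kappa\rho_\kappa\int Q_{\alpha\kappa}(t)\left[G_{\kappa\beta}(r-t-\sigma_{\kappa\beta})-G_{\kappa\beta}(t-r-\sigma_{\kappa\beta})\right]dt .
\label{master}
\end{align}
Here $\lambda_{\alpha\kappa}<t<\sigma_{\alpha\kappa}+\Delta$. The first term in brackets can thus contribute only if $r>\sigma_{\alpha\beta}$, and the second only if $r<\lambda_{\alpha\beta}+\Delta$. Because $\Delta\le\sigma_\beta$, {\it these two regions do not overlap}.

Take first $r=\lambda_{\alpha\beta}+x$ inside the core, and set $t=\sigma_{\alpha\kappa}+y$. Equation~(\ref{master}) gives
\[
U'_{\alpha\beta}(x)=b_\alpha+a_\alpha(x-R_\beta)-\int_x^\Delta[V(y)\circ G(y-x)]_{\alpha\beta}\,dy ,
\]
the integral being absent for $x>\Delta$. Integrating from $x=\sigma_\beta$, we find
\begin{align}
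U_{\alpha\beta}(x)&=V_{\alpha\beta}(0)+(x-\sigma_\beta)\left(b_\alpha+\tfrac12a_\alpha x\right)+W_{\alpha\beta}(x), \label{gU}\\
W(x)&=\int_x^\Delta dz\int_z^\Delta V(y)\circ G(y-z)\,dy, \label{gW}
\end{align}
with $W=0$ for $x\ge\Delta$. The polynomial part of $U$ can be integrated explicitly in Eq.~(\ref{ab}), with the result
\begin{align}
a_\alpha&=1+\eta a_\alpha+\pi m_2b_\alpha-2\pi\sum_\kappa\rho_\kappa\Big[\sigma_\kappa V_{\alpha\kappa}(0)+\int_0^\Delta(W_{\alpha\kappa}+V_{\alpha\kappa})\,dx\Big], \label{ga}\\
b_\alpha&=R_\alpha+\eta b_\alpha+2\pi\sum_\kappa\rho_\kappa\int_0^\Delta\left[(x-R_\kappa)W_{\alpha\kappa}+(x+R_\kappa)V_{\alpha\kappa}\right]dx . \label{gb}
\end{align}

Take now $r=\sigma_{\alpha\beta}+x$ with $0<x<\Delta$. Set $t=\lambda_{\alpha\kappa}+y$ in Eq.~(\ref{master}) and $t=\lambda_{\kappa\alpha}+y$ in Eq.~(\ref{bc}). In both integrals $y<\Delta\le\sigma_-$, so the first factor is given by $U$. Hence
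\begin{align}
G_{\alpha\beta}(x)&=-V'_{\alpha\beta}(x)+b_\alpha+a_\alpha(R_\beta+x)+\int_0^x[U(y)\circ G(x-y)]_{\alpha\beta}\,dy, \label{gG}\\
C(x)&=-V'(x)+\int_0^{\Delta-x}U^T(y)\circ V'(x+y)\,dy . \label{gC}
\end{align}
Finally, since $G-C=r(1+\gamma)$, the closure reads
\begin{equation}
G=e^{-\phi(x)/k_BT}\left[G-C-rv/k_BT\right].
\label{gcl}
\end{equation}

We call Eqs.~(\ref{gU})--(\ref{gcl}) the {\it gap equations}. They form a closed system on the single interval $0<x<\Delta$. No diameter occurs in an argument or in a limit of integration.

It is useful to write them as a fixed point problem. Let $X=(G,V',U,W,a,b)$, with the $L^1(0,\Delta)$ norm for $G$ and $V'$ and the maximum norm for the other entries. Let $Z$ be the list of all terms containing a sum over $\kappa$, including those with $\eta$ and $m_2$. Given $Z$, Eqs.~(\ref{gW})--(\ref{gb}) yield $W$, $a$ and $b$. The difference of Eqs.~(\ref{gG}) and (\ref{gC}) yields $G-C$. Then Eq.~(\ref{gcl}) yields $G$, Eq.~(\ref{gG}) yields $V'$ and hence $V$, and Eq.~(\ref{gU}) yields $U$. The system therefore has the form $X={\cal T}(X)$, with
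\begin{equation}
{\cal T}(X)_{\alpha\beta}={\cal F}(\sigma_\alpha,\sigma_\beta,Z_{\alpha\beta}),\qquad
Z_{\alpha\beta}=\sum_\kappa\rho_\kappa\,{\cal P}(\sigma_\kappa,X_{\alpha\kappa},X_{\kappa\alpha},X_{\kappa\beta}).
\label{fix}
\end{equation}
Here $\cal F$ is affine in $Z$, and $\cal P$ is a continuous quadratic polynomial in the $X$'s. Since $Z$ carries a factor $\rho$, the map $\cal T$ is a contraction of any sufficiently large fixed ball once $\rho$ is small enough.

\subsection{Scaling law}

Say that a kernel has {\it order $n$} if it is a polynomial of degree less than $n$ in each diameter. Our main result is the following.

{\it Let $n\ge2$, and let $rv_{\alpha\beta}$ have order $n$ at fixed gap; in the PY case take $n=2$. Then, for every size distribution and every physical solution:}

{\it i) $X$ has order $n$, and so has $G(x)$ for all $x>0$;}

{\it ii) one has}
\begin{equation}
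X_{\alpha\beta}=\sum_{\nu,\nu'=1}^nL_\nu(\sigma_\alpha)\,L_{\nu'}(\sigma_\beta)\,X^{\rm ref}_{\nu\nu'},
\label{interp}
\end{equation}
{\it where $X^{\rm ref}$ is the solution of the gap equations of the $n$-component reference, continued from zero density along the same path.}

To prove this, let ${\cal O}_n$ be the closed linear space of all $X$ of order $n$ whose entries $a$ and $b$ do not depend on the second diameter. Take $X$ in ${\cal O}_n$. A product $\circ$ inherits its dependence on $\sigma_\alpha$ from the left factor and on $\sigma_\beta$ from the right factor, so all sums $Z$ have order $n$. Those in Eqs.~(\ref{ga}) and (\ref{gb}) do not depend on $\sigma_\beta$.

Outside the sums, the diameters occur only through $rv$, through the term $R_\alpha$ in Eq.~(\ref{gb}), and through the products $a_\alpha\sigma_\beta$ and $b_\alpha\sigma_\beta$ in Eqs.~(\ref{gU}) and (\ref{gG}). All these have order $n$. The Boltzmann factor in Eq.~(\ref{gcl}) contains no diameter. Thus $\cal T$ maps ${\cal O}_n$ into itself. At low density the solution is the limit of the iterates of $X=0$, and lies in ${\cal O}_n$. By the continuation principle, every physical solution lies in ${\cal O}_n$.

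For such an $X$, every summand in $Z$ is a polynomial in $\sigma_\kappa$. Its degree is at most $2n-2$ in the products $\circ$, at most $n$ in the explicit sums of Eqs.~(\ref{ga}) and (\ref{gb}), and at most 3 in the terms with $\eta$ and $m_2$. None of these exceeds $2n-1$. By Eq.~(\ref{gauss}), all sums are unchanged when $\mu$ is replaced by the reference. The values of $X$ at the nodes therefore solve the gap equations of the reference. They are analytic along the path, and at low density they are the fixed point of the corresponding contraction. Since a kernel of order $n$ equals its interpolant, this proves ii).

It remains to consider $G$ at larger gaps. For all $x>0$, Eq.~(\ref{master}) reads
\begin{equation}
G_{\alpha\beta}(x)=-V'_{\alpha\beta}(x)+b_\alpha+a_\alpha(R_\beta+x)
+2\pi\sum_\kappa\rho_\kappa\int_0^xQ_{\alpha\kappa}(\lambda_{\alpha\kappa}+y)\,G_{\kappa\beta}(x-y)\,dy .
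\label{volterra}
\end{equation}
This is a linear Volterra equation with a source of order $n$. Its bounded kernel equals $U_{\alpha\kappa}(y)$ or $V_{\alpha\kappa}(y-\sigma_\kappa)$, and so has degree less than $n$ in $\sigma_\alpha$. Every term of its convergent iteration series has order $n$. This completes the proof of i).

For $n=2$, the symmetry of $g$ gives Eq.~(\ref{law}). Within the range of the potential, $G_0$, $G_1$ and $G_2$ depend on the distribution only through $m_0,\dots,m_3$. In this sense, all fluids with the same four moment densities are in corresponding states. They also share the compressibility pressure $P$: since ${\sf Q}(0)1=a$, Eq.~(\ref{fact}) gives $\partial P/\partial\rho=k_BT\langle a^2\rangle$ at fixed composition. Their RDFs differ at large gaps, where the whole distribution enters through Eq.~(\ref{volterra}).

\subsection{Closed formula for the structure factors}

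The Fourier transform of $Q$ follows from Eq.~(\ref{gU}). It is $\widehat Q_{\alpha\beta}(q)=e^{iqR_\alpha}\Psi_{\alpha\beta}(q)$, with
\begin{equation}
\Psi_{\alpha\beta}=2R_\beta V_{\alpha\beta}(0)\,j_0-2R_\beta^2\left[b_\alpha(j_0-ij_1)+a_\alpha\frac{j_1}{q}\right]
+e^{-iqR_\beta}\widehat W_{\alpha\beta}(q)+e^{iqR_\beta}\widehat V_{\alpha\beta}(q).
\label{Psi}
\end{equation}
The spherical Bessel functions $j_0$ and $j_1$ are evaluated at $qR_\beta$, and $W$ and $V$ are transformed over $(0,\Delta)$. The five quantities $V(0)$, $a$, $b$, $\widehat W$ and $\widehat V$ are obtained from the reference by Eq.~(\ref{interp}).

Since $\Psi$ has degree less than $n$ in $\sigma_\alpha$, we have
\[
2\pi\rho\,\widehat Q_{\alpha\beta}=\sum_{\nu=1}^nE_\nu(\sigma_\alpha)\,\psi_\nu(\sigma_\beta),\qquad
E_\nu(\sigma)=e^{iq\sigma/2}L_\nu(\sigma),\quad \psi_\nu(\sigma_\beta)=2\pi\rho\,\Psi_{\nu\beta}.
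\]
This is the dyadic structure which permits Vrij's summation~\cite{Vrij,GG2000}. By Eqs.~(\ref{sm}) and (\ref{fact}), $S_M=\langle|y|^2\rangle$, where ${\sf Q}^Ty=w$, that is, $y=w+\sum_\nu\psi_\nu\langle E_\nu y\rangle$. Multiplying by $E_{\nu'}$ and averaging gives $n$ linear equations for the numbers $\langle E_\nu y\rangle$. Their matrix $D$ is invertible exactly when $\sf Q$ is. The result is
\begin{equation}
S_M(q)=\Big\langle\Big|\,w+\sum_{\nu,\nu'=1}^n\psi_\nu\,(D^{-1})_{\nu\nu'}\,\langle E_{\nu'}w\rangle\Big|^2\Big\rangle,\qquad
D_{\nu\nu'}(q)=\delta_{\nu\nu'}-\langle E_\nu\psi_{\nu'}\rangle .
\label{main}
\end{equation}

In the PY case one therefore solves one binary problem on $(0,\Delta)$, and inverts a $2\times2$ matrix at each $q$. Only single averages over the distribution are needed, whereas the SA needs a double one. Equation~(\ref{main}) is exact at every $q$, including the region near $q=0$ where the SA fails. For $\phi=v=0$ one has $V=W=0$, and it reduces to the PY result for HS.

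The construction also proves existence. Suppose that $X^{\rm ref}$ has been continued analytically along a path on which $\det D(q)\neq0$ for all real $q$. Equation~(\ref{interp}) defines $Q$, and Eq.~(\ref{bc}), used for $\sigma_\alpha\le\sigma_\beta$, defines a symmetric $c$ analytic in the state. Equation~(\ref{fact}) holds by the continuation principle, so $1-\rho\widetilde c(q)$ is invertible for all $q$. By Wiener's lemma for Banach algebras~\cite{Bochner}, an everywhere invertible function of the form ``1 plus the transform of an integrable function'' has an inverse of the same form. Equation~(\ref{oz}) thus has an integrable solution $h$, analytic in the state. The core condition and the closure hold again by continuation. Hence the physical polydisperse solution exists along the whole path.

\subsection{Range of validity}

Some size-dependent tails are covered exactly within the MSA. The overlap volume $\Omega$ of two spheres of radii $\xi_1$ and $\xi_2$ obeys
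\begin{equation}
r\,\Omega=\frac{\pi d^2}{12}\left[12\xi_1\xi_2-4(\xi_1+\xi_2)d+d^2\right],\qquad d=\xi_1+\xi_2-r,
\label{lens}
\end{equation}
for $|\xi_1-\xi_2|\le r\le\xi_1+\xi_2$. The Asakura-Oosawa depletion potential~\cite{AO} is proportional to $\Omega$, with $\xi_1=R_\alpha+\Delta/2$, $\xi_2=R_\beta+\Delta/2$ and $d=\Delta-x$. Thus $rv$ has order 2, and a binary reference suffices. A tail $v\propto\sigma_\alpha\sigma_\beta\,v_0(x)$, whose depth follows the rule adopted in Ref.~\onlinecite{SA}, has $rv$ of order 3 and needs a ternary reference.

A Schulz distribution must be truncated below $\Delta$. For short-ranged forces very little is removed. If $s$ is the relative standard deviation and $\theta=\Delta/\langle\sigma\rangle<1$, Chernoff's inequality bounds the discarded fraction by $(\theta e^{1-\theta})^{1/s^2}$. This is below $2\times10^{-7}$ for $s=0.3$ and $\theta=0.1$.

The condition $\Delta\le\sigma_-$ cannot be weakened. Consider a square well with $\Delta>\sigma_-$, and take $\sigma_\beta<\Delta-x$. To first order in density, $\gamma_{\alpha\beta}$ is a convolution of two Mayer functions. It is thus a combination of four overlap volumes with nonzero coefficients, in which $\xi_1$ is $\sigma_{\alpha\kappa}$ or $\sigma_{\alpha\kappa}+\Delta$, and $\xi_2$ is $\sigma_{\beta\kappa}$ or $\sigma_{\beta\kappa}+\Delta$. For $\xi_1=\sigma_{\alpha\kappa}+\Delta$ and $\xi_2=\sigma_{\beta\kappa}$, the second sphere lies inside the first. Then $r\Omega=\frac{4\pi}{3}\sigma_{\beta\kappa}^3(\sigma_{\alpha\beta}+x)$, which is quartic in $\sigma_\beta$. In the other three terms $r\Omega$ is zero, or $\frac{4\pi}{3}\sigma_{\alpha\kappa}^3r$, or given by Eq.~(\ref{lens}), and is linear in $\sigma_\beta$. So Eq.~(\ref{law}) already fails at first order.

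\section{Sticky hard sphere potential}

For sticky spheres even the binary calculation can be done by hand. When a well common to all pairs becomes infinitely narrow and deep, the Boltzmann factor tends to $\Theta(x)+\ell\,\delta(x)$, where $\Theta$ is the unit step and $\ell>0$ is a size-independent length. Baxter's stickiness parameters are then $\tau_{\alpha\beta}=\sigma_{\alpha\beta}/(12\ell)$.

The PY factor function is known~\cite{Perram} to have the form of Eq.~(\ref{gU}) with $W=0$, and to drop from $V(0)\equiv K$ to zero at contact. The coefficients $a$ and $b$ are given by Eqs.~(\ref{ga}) and (\ref{gb}) without the integrals. The symmetric kernel $K$ obeys the quadratic equations mentioned in Sec.~I, which in our notation read
\begin{equation}
\frac{K_{\alpha\beta}}{\ell}=\frac{\sigma_{\alpha\beta}}{1-\eta}+\frac{\pi m_2\,\sigma_\alpha\sigma_\beta}{4(1-\eta)^2}
+(K\circ K-M\circ K-K\circ M)_{\alpha\beta},\qquad
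M_{\alpha\beta}=\frac{\sigma_\alpha\sigma_\beta}{2(1-\eta)} .
\label{shs}
\end{equation}
Put $Y=K-M$. Since $(M\circ M)_{\alpha\beta}=\pi m_2\sigma_\alpha\sigma_\beta/[2(1-\eta)^2]$, completing the square gives
\begin{equation}
Y-\ell\,Y\circ Y=\Lambda,\qquad
\Lambda_{\alpha\beta}=\zeta_1\sigma_{\alpha\beta}-\zeta_2\sigma_\alpha\sigma_\beta,
\label{riccati}
\end{equation}
where
\[
\zeta_1=\frac{\ell}{1-\eta},\qquad \zeta_2=\frac1{2(1-\eta)}+\frac{\pi\ell m_2}{4(1-\eta)^2}.
\]
On the span of 1 and $\sigma$, the operator $4\ell\Lambda\circ$ is a $2\times2$ matrix. Its eigenvalues $z_-\le0\le z_+$ are fixed by its trace and determinant,
\begin{equation}
z_++z_-=8\pi\ell(\zeta_1m_1-\zeta_2m_2),\qquad z_+z_-=-16\pi^2\ell^2\zeta_1^2(m_0m_2-m_1^2).
\end{equation}

The solution of Eq.~(\ref{riccati}) which stays finite as $\rho\to0$ is obtained by evaluating the function $2/(1+\sqrt{1-z})$ on this matrix and applying it to $\Lambda$. By the Cayley-Hamilton theorem, that function may be replaced by its linear interpolant at $z_\pm$. With $t_\pm=\sqrt{1-z_\pm}$, we obtain
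\begin{equation}
K=M+\frac{2\,(t_+^2+t_+t_-+t_-^2+t_++t_--1)\,\Lambda+8\ell\,\Lambda\circ\Lambda}{(1+t_+)(1+t_-)(t_++t_-)} .
\label{K}
\end{equation}
This solves Eq.~(\ref{shs}) for any number of components. The kernel $K$ has order 2, so $S_M(q)$ is given by Eq.~(\ref{main}) with $n=2$, $V(0)=K$ and $\widehat W=\widehat V=0$.

Equation~(\ref{riccati}) implies $(1-2\ell Y\circ)^2=1-4\ell\Lambda\circ$. A real symmetric solution therefore exists if and only if $z_+\le1$. This is equivalent to $(1-z_+)(1-z_-)\ge0$, or
\begin{equation}
(1-\eta)^2+4\pi\ell(1-\eta)(m_2-2\ell m_1)+2\pi^2\ell^2m_2^2\ \ge\ 16\pi^2\ell^4(m_0m_2-m_1^2).
\label{exist}
\end{equation}
As a check, for one component this becomes Baxter's condition~\cite{Baxter68}, $[\tau(1-\eta)+\eta]^2\ge\eta(2+\eta)/6$.

\section{Size-dependent tails and Lennard-Jones potential}

\subsection{Convergence with the number of reference components}

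We now consider two families for which the scaling law need not hold.

a) In Eq.~(\ref{pot}), let $\phi$ also depend on the diameters. We require that $e^{-\phi/k_BT}$ and $v$ be analytic in both diameters near $I$, as bounded functions of $x$. Examples are the PY theory of the depletion potential, and of square wells whose depths vary analytically with size. The derivation of Eq.~(\ref{fix}) is unaffected. We define $S_M^{(n)}$ by Eqs.~(\ref{interp}), (\ref{Psi}) and (\ref{main}), now used as an approximation.

b) Take the LJ model of Ref.~\onlinecite{SA}, with diameters in $I$ and no cutoff in $r$,
\[
u_{\alpha\beta}=4\varepsilon_{\alpha\beta}\left[(\sigma_{\alpha\beta}/r)^{12}-(\sigma_{\alpha\beta}/r)^6\right],\qquad
\varepsilon_{\alpha\beta}\propto(\sigma_\alpha\sigma_\beta)^{z/2}.
\]
The closure may be PY, or $g=\exp(-u/k_BT+\gamma+B)$ with prescribed bridge functions $B$. We work in $L^1\cap L^\infty(\mathbb R^3)$, and require $B$ to be analytic in the diameters in this space. The hypernetted chain choice $B=0$ is included. The Mayer function is analytic in the same sense, because ${\rm Re}\,(\varepsilon_{\alpha\beta}\sigma_{\alpha\beta}^{12})>0$ for complex diameters close to $I$. With $X=(c,\gamma)$ and $Z=\gamma$, Eq.~(\ref{oz}) and the closure again take the form of Eq.~(\ref{fix}). Interpolation at fixed $r$ gives
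\begin{equation}
S_M^{(n)}(q)=1+\rho\sum_{\nu,\nu'}\langle wL_\nu\rangle\langle wL_{\nu'}\rangle\,\widetilde h^{\rm ref}_{\nu\nu'}(q).
\label{lado}
\end{equation}
This is essentially Lado's scheme~\cite{Lado}; our contribution here is the error bound.

In both families $\cal F$ and $\cal P$ are analytic in the diameters near $I$, entire in their other arguments, and bounded on bounded sets. We call a physical solution {\it nondegenerate} if two linear problems are uniquely solvable in the continuous functions. The first is the linearization of Eq.~(\ref{fix}). The second is, for each $\sigma_0$ in $I$, the linearization of the {\it solute equations}. These are Eq.~(\ref{fix}) for the row $X_{0\beta}$ and the column $X_{\alpha0}$ of an added species at infinite dilution, with the mixture held fixed. Both conditions hold automatically at low density; at other states they are a hypothesis.

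{\it Let $\mu$ have infinite support, and let the solution be nondegenerate. There are constants $A$ and $\varrho>1$ such that, for all large $n$, the equations of the reference have a solution with}
\begin{equation}
\big|S_M^{(n)}(q)-S_M(q)\big|\le A\,\varrho^{-n}
\label{conv}
\end{equation}
{\it for all $q$ and all form factors.}

The proof has four steps.

i) The solute equations depend analytically on $\sigma_0$. They are solved by the corresponding row and column of $X$, and their linearization is invertible. By the analytic implicit function theorem, this row and column extend analytically in $\sigma_0$ to a neighborhood of $I$. Choose in it a closed ellipse $\cal E$ with foci $\sigma_\pm$, on which the linearization remains invertible. Let $\varrho>1$ be the sum of its semiaxes divided by half the length of $I$. The right hand side of Eq.~(\ref{fix}) then extends $X$ to ${\cal E}\times{\cal E}$. Thus $X={\cal T}(X)$ holds in the Banach space $\cal X$ of kernels continuous on ${\cal E}\times{\cal E}$ and analytic inside.

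ii) The operator $1-{\cal T}'(X)$ is invertible on $\cal X$. Indeed, given a source in $\cal X$, the first condition determines the solution on $I\times I$. The linearized solute equations then determine it, analytically, when one diameter is in $\cal E$. By uniqueness the two determinations agree when that diameter is in $I$. Since $\sigma_\kappa$ is always in $I$, the equation finally gives the solution explicitly when both diameters are in $\cal E$.

iii) A function analytic and bounded by $A_0$ on $\cal E$ has Chebyshev coefficients bounded by $2A_0\varrho^{-k}$~\cite{Trefethen}. By Eq.~(\ref{gauss}) and the positivity of the weights, the Gauss rule averages it with an error $O(A_0\varrho^{-2n})$. Let ${\cal T}_n$ be the map $\cal T$ with $\mu$ replaced by the reference. Then ${\cal T}_n-{\cal T}=O(\varrho^{-2n})$ on bounded sets of $\cal X$, and by Cauchy's estimate the same holds for the derivatives. For large $n$ the map
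\[
Y\mapsto Y-[1-{\cal T}'(X)]^{-1}[Y-{\cal T}_n(Y)]
\]
is therefore a contraction of a small fixed ball around $X$. Its fixed point obeys $X^{(n)}-X=O(\varrho^{-2n})$. The values of $X^{(n)}$ at the nodes solve the equations of the reference, and we take them as $X^{\rm ref}$.

iv) Let ${\cal I}_n$ be the interpolation in Eq.~(\ref{interp}), and $\|\cdot\|$ the norm of $L^2(\mu\times\mu)$. Equation~(\ref{gauss}) gives $\langle L_\nu L_{\nu'}\rangle=\omega_\nu\delta_{\nu\nu'}$. Hence $\|{\cal I}_nY\|\le\max|Y|$ for any scalar kernel on $I\times I$, as in the Erd\H{o}s-Tur\'an theorem~\cite{Szego}. Let $Y$ be one of $V(0)$, $a$, $b$, $\widehat W(q)$, $\widehat V(q)$ in case a), or $\widetilde h(q)$ in case b). It is analytic and bounded on ${\cal E}\times{\cal E}$, uniformly in real $q$. Its double Chebyshev series truncated to order $n$, say $Y^*$, approximates it within $O(\varrho^{-n})$. Since ${\cal I}_nY^*=Y^*$,
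\[
\|{\cal I}_nY^{(n)}-Y\|\le\max|Y^{(n)}-Y|+2\max|Y-Y^*|=O(\varrho^{-n}).
\]
This norm bounds the operator norm on $L^2(\mu)$, and $\langle w^2\rangle=1$. In case b), Eq.~(\ref{conv}) follows at once. In case a), the explicit factors in Eq.~(\ref{Psi}) are bounded in $q$, so the error in $\sf Q$ is $O(\varrho^{-n})$. The squared operator norm of ${\sf Q}^{-1}$ equals the operator norm of $\sf S$, which is bounded in $q$. The error in ${\sf S}={\sf Q}^{-1}({\sf Q}^{-1})^\dagger$ is therefore also $O(\varrho^{-n})$. This proves Eq.~(\ref{conv}).

\subsection{Comparison with the effective mixture}

The effective mixture method uses the same reference, but takes its structure factor directly as the answer. With hard cores this loses both exactness and the exponential rate.

{\it Let $\mu$ have a density $f$ with $0<f_-\le f\le f_+$ on $I$. Let all RDFs of the hard core fluid exceed some $g_0>0$ in a fixed interval of gaps next to contact. Then there is $A'>0$ such that, for all large $n$,}
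\begin{equation}
\sup_q\big|S^{\rm ref}_{NN}(q)-S_{NN}(q)\big|\ge A'n^{-8}.
\label{lower}
\end{equation}

Indeed, by Eq.~(\ref{gauss}), $\bar\sigma_1-\sigma_-=\langle(\sigma-\sigma_-)L_1^2\rangle/\langle L_1^2\rangle$. Let $|I|=\sigma_+-\sigma_-$. An expansion in Legendre polynomials shows that $\max_IL_1^2\le n^2|I|^{-1}\int_IL_1^2\,d\sigma$. So at most half of this integral comes from $\sigma-\sigma_-<|I|/(2n^2)$, and
\[
\bar\sigma_1-\sigma_-\ \ge\ \delta\equiv\frac{f_-|I|}{4f_+n^2}.
\]
Let $g_{NN}$ be the average of $g_{\alpha\beta}$ over both diameters. For $\sigma_-<r<\sigma_-+\delta$ the reference has $g_{NN}^{\rm ref}=0$, whereas $g_{NN}\ge2g_0f_-^2(r-\sigma_-)^2$ for large $n$. Take a smooth nonzero function $\chi\ge0$ supported in $(0,1)$, and put $\chi_\delta(r)=\chi((r-\sigma_-)/\delta)$. Parseval's identity gives
\[
\int r\,(g_{NN}-g_{NN}^{\rm ref})\,\chi_\delta\,dr=\frac1{2\pi^2\rho}\int_0^\infty dq\;q\,(S_{NN}-S_{NN}^{\rm ref})\int\chi_\delta(r)\sin qr\,dr .
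\]
The left hand side is at least a constant times $\delta^3$. The last integral is bounded by $\delta|\widehat\chi(q\delta)|$, so the right hand side is at most a constant times $\delta^{-1}\sup|S_{NN}-S_{NN}^{\rm ref}|$. The supremum is thus at least of order $\delta^4$, which is Eq.~(\ref{lower}).

\section{Conclusions}

We have shown that, for hard spheres with any gap-dependent tail of range not larger than the smallest diameter, the polydisperse PY problem is exactly a binary one. The assumption that all RDFs are copies of one function of $r/\sigma_{\alpha\beta}$ is replaced by Eq.~(\ref{law}), with three functions of $r-\sigma_{\alpha\beta}$. At the cost of a binary instead of a pure fluid calculation, Eq.~(\ref{main}) removes the whole error of the SA for these potentials, at contact and at small $q$ in particular. It also removes the error of the effective mixture, which for a continuous distribution persists at every finite $n$. In a fit to scattering data, the nonlinear equations need to be solved again only when the potential, the temperature or one of $m_0,\dots,m_3$ changes. For sticky spheres with a common adhesion length, Eq.~(\ref{K}) makes any numerical solution unnecessary.

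The error of the closure itself is not reduced by these results. Moreover, the exact law relies on a closure linear in $\gamma$ and on the range condition, and does not apply to the full LJ potential. For that model, and for short-ranged tails with a general analytic size dependence, we have proved exponential convergence at nondegenerate states. The constants in this bound are not explicit, and the accuracy reached there with two or three components remains to be assessed numerically.

\end{document}
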